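\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{The uniqueness of the ADM energy-momentum: A classification of the asymptotic invariants of initial data sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quantities that can be attached to asymptotically flat initial data sets by a limit over large spheres. In dimension three we prove that any such limit which exists for all data and obeys a scaling law is a function of the ADM energy-momentum, whenever the latter is timelike. No formula, linearity or coordinate invariance is assumed, and the result holds within the class of vacuum data. We obtain the corresponding classification in every dimension $n\ge3$, for all decay rates $\frac{n-2}{2}<\tau\le n-2$.

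We also show that no limit of this kind defines an angular momentum for all vacuum data with $O(1/r)$ fall-off while giving the correct value for Kerr.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper addresses the uniqueness problem for the total energy of an isolated gravitating system. We begin with the notions needed to formulate it.

Fix $n\ge 3$, an integer $s>\frac n2+2$, and a decay rate $\tau$:
\begin{equation}
\frac{n-2}{2}<\tau\le n-2,\qquad\qquad \kappa:=2\tau+2-n>0.
\end{equation}
A \emph{data set} $D=(\Sigma^n,g,k,x)$ consists of a smooth Riemannian metric $g$, a smooth symmetric 2-tensor $k$, and a chart $x$ identifying an end of $\Sigma$ with the exterior of a ball in $\R^n$. In this chart we write $u=(h,\pi)$, where $h=g-\delta$ and $\pi=k-(\mathrm{tr}_gk)g$. We call $u$ the \emph{end} of $D$. The constraint map is
\[
\Co(u)=\Big(R_g-|\pi|_g^2+\tfrac{1}{n-1}(\mathrm{tr}_g\pi)^2,\ \ 2\,g^{-1/2}\mathrm{div}_g\pi\Big)\in\R^{1+n}.
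\]
This is twice the energy-momentum density of matter, written in the orthonormal frame given by the matrix $g^{-1/2}$. We fix a convex cone $\Gamma\subset\R^{1+n}$ containing $0$. The condition $\Co(u)\in\Gamma$ describes vacuum if $\Gamma=\{0\}$, and the dominant energy condition if $\Gamma$ is the closed future cone.

Let $A=\{1<|x|<2\}$ and $u_\lambda(x)=(h(\lambda x),\lambda\pi(\lambda x))$, so that $\Co(u_\lambda)(x)=\lambda^2\Co(u)(\lambda x)$. On a shell $\Omega$, the symbol $\|\cdot\|_\Omega$ denotes the $H^s\times H^{s-1}$ norm for pairs $u$, and the $H^{s-2}$ norm for $\R^{1+n}$-valued functions. Set
\[
\langle u\rangle_\lambda=\lambda^{\tau}\|u_\lambda\|_A+\lambda^{2\tau}\|\Co(u_\lambda)\|_A,\qquad [u]=\limsup_{\lambda\to\infty}\langle u\rangle_\lambda .
\]

\begin{definition}
An end $u$, or a data set with this end, is ``admissible'' if $[u]<\infty$ and $\Co(u)$ takes values in $\Gamma$.

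A class $\D$ of admissible data sets is ``full'' if for each $D\in\D$ there is an $R$ such that $\D$ contains every admissible data set obtained by changing $D$ only in $\{|x|>R\}$.
\end{definition}

Thus $h=O(r^{-\tau})$, $\pi=O(r^{-\tau-1})$ and $\Co(u)=O(r^{-2\tau-2})$, with a fixed but arbitrarily large number of derivatives. The admissible vacuum data on $\R^n$ form a full class. So do the admissible data on $\R^n$ that satisfy the dominant energy condition.

\begin{definition}\label{inv}
A function $\varphi:\D\to\R$ is an ``asymptotic invariant'' if:
\begin{enumerate}
\item[(i)] $\varphi(D)=\varphi(D')$ whenever the ends of $D,D'$ agree near infinity.
\item[(ii)] $\varphi(D)=\lim_{l\to\infty}\Phi_l(D)$ for all $D\in\D$, for some weakly local functions $\Phi_1,\Phi_2,\dots$ on $\D$.
\end{enumerate}
Here $\Phi$ is ``weakly local'' if for every $D\in\D$ and $M,\epsilon>0$ the following holds for all large $R$: if $\tilde D\in\D$ differs from $D$ only in $\{|x|>R\}$ and its end satisfies $\sup_{\lambda\ge R}\langle\tilde u\rangle_\lambda\le M$, then $|\Phi(\tilde D)-\Phi(D)|<\epsilon$.
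\end{definition}

For instance, $\Phi_l$ may be \emph{any} function of the data near the sphere $S_l=\{|x|=l\}$, such as a flux integral of any order, or the Hawking or Brown--York mass (set equal to $0$ where undefined). In that case (i) is automatic, and the only hypothesis is that the limit exists.

We recall the classical examples. Write $\Co=L+\No$, where
\[
Lu=(\partial_i\partial_jh_{ij}-\Delta h_{ii},\ 2\partial_j\pi_{ij})
\]
is the linear part. Let $\K$ be the space of maps $\xi=(V,X):\R^n\to\R^{1+n}$ with $V$ affine and $X$ a Euclidean Killing field. For $\xi\in\K$ we have $\xi\cdot Lu=\partial_iU_i$, where
\[
U_i=V(\partial_jh_{ij}-\partial_ih_{jj})-h_{ij}\partial_jV+h_{jj}\partial_iV+2\pi_{ij}X_j .
\]
The flux of $U$ through $S_r$ defines $Q_r(u)\in\K^*$. We write $Q_r=(p_r,j_r)$, where $p_r\in\R^{1+n}$ is the restriction to constant $\xi$ and $j_r$ is the restriction to linear $\xi$.

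If $[u]<M$ then $|Lu|\le C(M)|x|^{-2\tau-2}$ far out. Hence, for $r'>r$ and $r$ large,
\begin{equation}\label{drift}
|p_{r'}(u)-p_r(u)|\le C(M)\,r^{-\kappa},\qquad |j_{r'}(u)-j_r(u)|\le C(M)\int_r^{r'}t^{-\kappa}dt .
\end{equation}
So $p(u)=\lim p_r(u)$ exists. Up to the factor $2(n-1)|S^{n-1}|$, it is the ADM energy-momentum $(E,P)$ of \cite{ADM}. It is \emph{timelike} if $|E|>|P|$, and \emph{future timelike} if $E>|P|$. If $\kappa>1$, that is $\tau>\frac{n-1}{2}$, then $j(u)=\lim j_r(u)$ also exists; it consists of the center of mass and angular momentum charges. We define the \emph{ADM charges} to be
\[
Q(u)=p(u)\quad\text{if }\kappa\le1,\qquad\qquad Q(u)=(p(u),j(u))\quad\text{if }\kappa>1 .
\]
For $n=3$ we always have $\kappa\le 1$.

\begin{question}
Is every asymptotic invariant a function of the ADM charges?
\end{question}

For $c>0$ let $D^c=(\Sigma,c^2g,ck,cx)$. We say that $\varphi$ has \emph{weight} $w$ if $\D$ is closed under these rescalings and $\varphi(D^c)=c^w\varphi(D)$. A mass has weight $n-2$. We prove:

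\begin{theorem}\label{main}
Let $\varphi$ be an asymptotic invariant of some weight on a full class $\D$. If $D,D'\in\D$ have the same ADM charges and timelike energy-momentum, then $\varphi(D)=\varphi(D')$.
\end{theorem}

In particular, for $\tau\le\frac{n-1}2$, a notion of total energy that is correct on one data set for each timelike $(E,P)$ equals the ADM energy on all data with timelike energy-momentum. Theorem \ref{main} will be derived from a statement that needs no scaling law:

\begin{theorem}\label{count}
Let $\varphi$ be an asymptotic invariant on a full class $\D$. Let $p_*,z\in\R^{1+n}$, with $z$ timelike. For $t$ in an interval put $q(t)=p_*+tz$ if $\kappa\le1$, and $q(t)=(p_*+tz,\gamma(t))$ if $\kappa>1$, where $\gamma$ is any $C^1$ curve. Then for all but countably many $t$, $\varphi$ is constant on $\{D\in\D: Q(D)=q(t)\}$.
\end{theorem}

\begin{theorem}\label{spin}
Let $n=3$, $\tau=1$, and let $\D$ be the class of admissible vacuum data on $\R^3$. For all $m>0$ and $a\in\R$, some member of $\D$ agrees near infinity with the Boyer--Lindquist slice of the Kerr metric with parameters $(m,a)$. No asymptotic invariant on $\D$ takes the value $am$ on all such members with $0\le a<m$.
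\end{theorem}

{\it The time-symmetric case:} Theorems \ref{main} and \ref{count} also hold if $k\equiv0$ is required throughout. Then $\Co(u)=R_g$, $\Gamma\subset\R$, $\K$ consists of the affine functions, and ``timelike'' means $E\neq0$. The proofs are the same, with $\pi$ and $X$ deleted. Thus for $\tau\le\frac{n-1}{2}$, on metrics of zero (or nonnegative) scalar curvature, {\it every asymptotic invariant of weight $n-2$ is a constant multiple of the ADM mass wherever that mass is positive.}

\medskip
{\bf Asymptotic invariants and the problem of their uniqueness.}
Bartnik \cite{Ba} and Chru\'sciel \cite{Ch} proved that the ADM mass does not depend on the chart when $\tau>\frac{n-2}2$. The paper \cite{Ch} also analyzes the ambiguities in its Hamiltonian derivation. Michel \cite{Mi} gave a general construction of invariant flux integrals. Various quasi-local masses have been shown to converge to the ADM quantities, each by its own computation; see for example \cite{FST,WY}.

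The classification results known to us prescribe the form of the invariant. At null infinity, Chru\'sciel, Jezierski and MacCallum \cite{CJM} characterize the Trautman--Bondi mass within a natural class of functionals, by monotonicity and BMS invariance. For asymptotically hyperbolic metrics, Cortier, Dahl and Gicquaud \cite{CDG} classify the equivariant invariants that are linear in the leading coefficient of the metric. Theorem \ref{main} treats spatial infinity with no such restriction.

The usual definition of angular momentum relies on the parity conditions of Regge and Teitelboim \cite{RT}. Without them the standard integrals may diverge, even in vacuum \cite{Hu}. Huang, Schoen and Wang \cite{HSW} showed that small perturbations can change the angular momentum at will while fixing $(E,P)$. Chen, Wang and Yau \cite{CWY} introduced a different definition, for data with an expansion in powers of $1/r$. Theorem \ref{spin} shows that under the bounds $O(1/r)$ alone, no choice of large-sphere formula can succeed.

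\medskip
{\it Discussion of the hypotheses:} Condition (ii) cannot be dropped, as one sees from the indicator function of the data that are exactly Schwarzschild near infinity. The threshold $\tau=\frac{n-1}{2}$ is sharp: above it the components of $j$ are asymptotic invariants, and they distinguish translates of a Schwarzschild end. Classes defined by parity conditions or by expansions are not full, and we make no claim about them.

\subsection{The main Proposition, and an outline of the strategy.}

Roughly, our main Proposition says that an end can be continued to any other end whose energy-momentum lies slightly to its future, with no loss in the rate of decay. The precise statement is:

\begin{proposition}\label{connect}
Let $z$ be future timelike and $M>0$. There is an $M'\ge M$ with the following property. Let $u$ be admissible, with $[u]<M$ and $|p(u)|<M$, and let $R>0$. Then there is a $t_0>0$ such that for every admissible $u'$ satisfying
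\[
[u']<M,\qquad p(u')=p(u)+tz,\qquad 0<t<t_0,
\]
and also $|j(u')-j(u)|\le Mt$ if $\kappa>1$, there is an admissible $\tilde u$ on the domain of $u$ for which:
\begin{enumerate}
\item $\tilde u=u$ for $|x|\le R$, and $\tilde u=u'$ near infinity.
\item For every $\lambda$, either $\tilde u=u$ on $\lambda A$ or $\langle\tilde u\rangle_\lambda\le M'$.
\end{enumerate}
\end{proposition}

It is essential that $M'$ is independent of $u,R$, and that $t_0$ is independent of $u'$. This allows us, in section \ref{sec2}, to apply the Proposition infinitely often. The result is a single data set that alternates between ends on which $\varphi$ is small and ends on which it is large, so that the $\Phi_l$ cannot converge. This step is a gliding hump argument.

In section \ref{sec3} we prove the Proposition by gluing across a long chain of dyadic shells. Each shell carries gravitational waves of the size allowed by the decay rate. The energy of these waves is summable over the shells. When $\kappa\le1$, the angular momentum they can carry is \emph{not} summable, so a long enough chain absorbs any discrepancy in $j$.

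Section \ref{sec4} treats a single shell. Localized gluing is due to Corvino \cite{Co}, Corvino--Schoen \cite{CS} and Chru\'sciel--Delay \cite{CD}. Interpolation of the constraints appears in \cite{De,CH}. The use of quadratic terms to remove the linear obstructions is due to Czimek--Rodnianski \cite{CR}, and Mao--Oh--Tao \cite{MOT} implemented it with Bogovskii-type operators. Lemma \ref{glue} is a version of their obstruction-free gluing theorems, and we follow the method of \cite{MOT}. We prove it in full, since we need all dimensions and nonzero matter.

\section{Proof that Proposition \ref{connect} implies the Theorems.}\label{sec2}

{\it Proof of Theorem \ref{count}:} We may assume that $z$ is future timelike and that the interval is compact. Suppose that the conclusion fails for uncountably many $t$. Then there are rationals $\alpha<\beta$, an integer $M$ and an uncountable set $T$, such that for each $t\in T$ there exist $D_t^-,D_t^+\in\D$ with charges $q(t)$ and
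\[
[u_t^\pm]<M,\qquad \varphi(D_t^-)<\alpha,\qquad\varphi(D_t^+)>\beta .
\]
We enlarge $M$ so that it exceeds $|p_*+tz|$ and, if $\kappa>1$, the Lipschitz constant of $\gamma$.

Let $T'$ be the set of $t\in T$ such that $T\cap(t,t+\epsilon)$ is uncountable for all $\epsilon>0$. We claim that $T\setminus T'$ is countable. Let $O$ be the union of the open intervals that meet $T$ in a countable set. Then $T\cap O$ is countable. A point of $T\setminus T'$ either lies in $O$ or is the left endpoint of a component of $O$, and the claim follows. Hence $T'\ne\emptyset$, and each point of $T'$ is a limit from the right of points of $T'$.

Let $M'$ be given by Proposition \ref{connect}, and put $\epsilon=(\beta-\alpha)/3$. Pick $t_1\in T'$ and set $D_1=D_{t_1}^-$. Choose $R_0\ge1$ as in the definition of fullness for $D_1$, and so large that the end of $D_1$ satisfies
\begin{equation}\label{unif}
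\sup_{\lambda\ge R_0}\langle\,\cdot\,\rangle_\lambda\le M' .
\end{equation}
We construct inductively $t_i\in T'$ and $D_i\in\D$ with three properties:
\begin{itemize}
\item $D_i$ differs from $D_1$ only in $\{|x|>R_0\}$.
\item The end of $D_i$ satisfies (\ref{unif}).
\item Near infinity, $D_i$ agrees with $D^-_{t_i}$ if $i$ is odd and with $D^+_{t_i}$ if $i$ is even.
\end{itemize}

Suppose that $D_i$ has been constructed. By (i) and (ii) there is an $l_i\ge i$ with $\Phi_{l_i}(D_i)<\alpha$ if $i$ is odd, and $\Phi_{l_i}(D_i)>\beta$ if $i$ is even. Choose $R_i\ge2R_{i-1}$ as in the definition of weak locality, for $\Phi_{l_i}$, $D_i$, $M'$ and $\epsilon$. Apply Proposition \ref{connect} to the end of $D_i$ with $R=R_i$, obtaining a number $t_0$. Pick $t_{i+1}\in T'\cap(t_i,t_i+t_0)$, and let $u'=u^\pm_{t_{i+1}}$, with the sign required for the index $i+1$. The resulting $\tilde u$ defines $D_{i+1}$. It belongs to $\D$ by fullness, and it satisfies (\ref{unif}) by the second conclusion of the Proposition.

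The $D_i$ are eventually constant on each bounded part of the end, so they define a smooth data set $D_\infty$. It satisfies (\ref{unif}) and its constraints take values in $\Gamma$. Therefore $D_\infty\in\D$. Since it differs from $D_i$ only in $\{|x|>R_i\}$,
\[
\Phi_{l_i}(D_\infty)<\alpha+\epsilon\quad(i\text{ odd}),\qquad\Phi_{l_i}(D_\infty)>\beta-\epsilon\quad(i\text{ even}).
\]
This contradicts (ii). $\Box$

\medskip
{\it Proof of Theorem \ref{main}:} A change of variables gives
\begin{equation}\label{scale}
p_r(u_\lambda)=\lambda^{2-n}p_{\lambda r}(u),\qquad j_r(u_\lambda)=\lambda^{1-n}j_{\lambda r}(u).
\end{equation}
The end of $D^c$ is $u_{1/c}$. So, with $t=c^{n-2}$, both $D^c$ and $(D')^c$ have charges $tp$ if $\kappa\le1$, and $(tp,t^{\frac{n-1}{n-2}}j)$ if $\kappa>1$. By Theorem \ref{count}, $\varphi(D^c)=\varphi((D')^c)$ for some $c>0$. Divide by $c^w$. $\Box$

\medskip
{\it Proof of Theorem \ref{spin}:} Use the Cartesian coordinates associated with the Boyer--Lindquist coordinates $(r,\theta,\phi)$. The Kerr slice is then a vacuum end with $h=\frac{2m}{r}dr^2+O(r^{-2})$ and $\pi=O(r^{-3})$, with corresponding bounds on all derivatives. Thus $p=(16\pi m,0)$ and $[u]=Cm$, with $C$ independent of $a$.

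Apply Proposition \ref{connect} to the flat data on $\R^3$, with $z=(1,0)$ and $M=1$. We obtain the required member of $\D$ for all small $m$ and all $a$, and then for all $m>0$ by rescaling. An invariant equal to $am$ on these data would be non-constant on the level set $p=(16\pi m,0)$ for every $m>0$. This contradicts Theorem \ref{count}. $\Box$

\section{Proof of Proposition \ref{connect}: Reduction to two Lemmas.}\label{sec3}

The first Lemma produces vacuum shells with almost prescribed charges. The second glues two neighboring shells.

\begin{lemma}\label{shell}
For every sufficiently small $q\in\K^*$ there is a smooth $v$ on $A'=\{\frac14<|x|<4\}$ with
\[
\Co(v)=0,\qquad\|v\|_{A'}\le C|q|,\qquad|Q_1(v)-q|\le C|q|^2 .
\]
\end{lemma}

Fix a smooth $\chi:\bar A\to[0,1]$, equal to $1$ near $S_1$ and to $0$ near $S_2$.

\begin{lemma}\label{glue}
Let $z$ be future timelike. There are $\eta,\epsilon_0,C_z>0$ such that the following holds. Let $0<\epsilon\le\epsilon_0$, and let $u^-,u^+$ be smooth on $\bar A$, with
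\begin{gather*}
\|u^\pm\|_A\le\eta\epsilon,\qquad\|\Co(u^\pm)\|_A\le\eta\epsilon^2,\\
|Q_2(u^+)-Q_1(u^-)-\epsilon^2(z,0)|\le\eta\epsilon^2 .
\end{gather*}
Then there is a smooth $\hat u$ on $\bar A$, agreeing to infinite order with $u^-$ on $S_1$ and with $u^+$ on $S_2$, such that
\[
\Co(\hat u)=\chi\,\Co(u^-)+(1-\chi)\,\Co(u^+),\qquad\|\hat u\|_A\le C_z\epsilon .
\]
\end{lemma}

{\it Proof that Lemmas \ref{shell} and \ref{glue} imply Proposition \ref{connect}:} The constants $C_1,C_2,C_3$ below depend only on $M,n,s,\tau$. We choose first a number $\Lambda\ge1$, depending on $M,z$; then $t_0$, depending also on $u,R$; and last a large integer $N$, depending also on $u'$.

\medskip
{\it The radii.} Given $\Lambda,t,N$, define $\lambda_0$ and $\lambda_i=2^i\lambda_0$ by the condition
\begin{equation}
t=\Lambda^2\sum_{i=0}^{N-1}\lambda_i^{-\kappa}.
\end{equation}
Then
\begin{equation}\label{range}
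\Lambda^2/t\ \le\ \lambda_0^{\kappa}\ \le\ \Lambda^2/\big(t(1-2^{-\kappa})\big).
\end{equation}
So $\lambda_0$ is as large as we wish when $t_0$ is small, and for fixed $t$ it stays in a compact interval as $N\to\infty$.

We take $t_0\le1/|z|$ so small that $\lambda_0>\max(R,1)$, and that (\ref{drift}) and $\langle u\rangle_\lambda<M$ hold for $u$ beyond the radius $\lambda_0/2$. We take $N$ so large that the same holds for $u'$ beyond $\lambda_{N-1}$.

\medskip
{\it The intermediate charges.} Put $W_i=\sum_{l=0}^{i-1}\lambda_l^{1-\kappa}$, $j^0=j_{\lambda_0}(u)$ and $j^N=j_{\lambda_N}(u')$. We claim that for $t_0$ small and $N$ large,
\begin{equation}\label{absorb}
|j^N-j^0|\le C_1W_N .
\end{equation}
Suppose first that $\kappa\le1$. By (\ref{drift}) for $u'$, and by (\ref{range}),
\[
|j^N-j^0|\le C(M)\int_{\lambda_0}^{\lambda_N}r^{-\kappa}dr+b\le C(M)W_N+b,
\]
where $b$ depends on $u,u',t,\Lambda$ but not on $N$. Since $W_N\ge N$, (\ref{absorb}) follows for large $N$.

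Suppose now that $\kappa>1$. Then (\ref{drift}) gives $|j^N-j^0|\le Mt+C\lambda_0^{1-\kappa}$, with $C$ depending only on $M,n,s,\tau$. By (\ref{range}), $Mt\le\lambda_0^{1-\kappa}$ once $\lambda_0$ is large. Since $W_N\ge\lambda_0^{1-\kappa}$, (\ref{absorb}) follows again.

For $0\le i\le N$ define
\[
p^i=p(u)+\Lambda^2\Big(\sum_{l=0}^{i-1}\lambda_l^{-\kappa}\Big)z,\qquad j^i=j^0+\frac{W_i}{W_N}(j^N-j^0).
\]
Then $p^0=p(u)$, $p^N=p(u')$, and
\begin{equation}\label{steps}
p^{i+1}-p^i=\Lambda^2\lambda_i^{-\kappa}z,\qquad|j^{i+1}-j^i|\le C_1\lambda_i^{1-\kappa}.
\end{equation}
Moreover $|p^i|\le M+1$. By (\ref{drift}) we have $j_\lambda(u)=o(\lambda)$, so for large $\lambda_0$,
\[
|j^i|\le|j^0|+C_1\lambda_0^{-\kappa}\lambda_i\le\lambda_i .
\]

{\it The intermediate shells.} For $0<i<N$ let $q^i=(\lambda_i^{2-n}p^i,\lambda_i^{1-n}j^i)$. Since $\tau\le n-2$, we have $|q^i|\le(M+2)\lambda_i^{-\tau}$. Apply Lemma \ref{shell} to $q^i$ and rescale, obtaining a vacuum solution $v^i$ on $\lambda_iA'$. Set $v^0=u$ and $v^N=u'$. For all $0\le i\le N$,
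\begin{equation}\label{errors}
|p_{\lambda_i}(v^i)-p^i|\le C_2\lambda_i^{-\kappa},\qquad|j_{\lambda_i}(v^i)-j^i|\le C_2\lambda_i^{1-\kappa}.
\end{equation}
For $0<i<N$ this follows from Lemma \ref{shell} and (\ref{scale}). For $i=0,N$ it follows from (\ref{drift}) and the definition of $j^0,j^N$.

\medskip
{\it The gluing.} Fix $0\le i<N$, and let $u^-=(v^i)_{\lambda_i}$ and $u^+=(v^{i+1})_{\lambda_i}$ on $\bar A$. By (\ref{scale}), (\ref{steps}), (\ref{errors}) and the identity $2-n-\kappa=-2\tau$,
\begin{gather*}
\|u^\pm\|_A\le C_3\lambda_i^{-\tau},\qquad\|\Co(u^\pm)\|_A\le C_3\lambda_i^{-2\tau},\\
|Q_2(u^+)-Q_1(u^-)-\Lambda^2\lambda_i^{-2\tau}(z,0)|\le C_3\lambda_i^{-2\tau}.
\end{gather*}
The constant $C_3$ is independent of $\Lambda$, so we may fix $\Lambda=\max(1,C_3/\eta)$. For $t_0$ small, Lemma \ref{glue} then applies with $\epsilon=\Lambda\lambda_i^{-\tau}$.

Define $\tilde u$ to be $u$ for $|x|\le\lambda_0$, the rescaled solution $\hat u$ on each $\lambda_i\bar A$ with $0\le i<N$, and $u'$ for $|x|\ge\lambda_N$. On each $S_{\lambda_i}$ the two adjacent pieces agree with $v^i$ to infinite order, so $\tilde u$ is smooth. By convexity, $\Co(\tilde u)$ takes values in $\Gamma$.

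Finally, the numbers $\langle\tilde u\rangle_{\lambda_i}$, $i\ge-1$, are bounded in terms of $M$ and $z$. A shell $\lambda A$ on which $\tilde u\neq u$ lies in the union of two consecutive shells $\lambda_i\bar A$ with $i\ge-1$. This gives $M'$. $\Box$

\section{Proof of Lemmas \ref{shell} and \ref{glue}.}\label{sec4}

\subsection{Preliminary work: Solving the constraints modulo $\K$.}

Since $H^{s-2}$ is an algebra, $\No$ is a smooth map from a neighborhood of $0$ in $H^s\times H^{s-1}$ to $H^{s-2}$, both on shells and on $\R^n$. It satisfies $\No(u)=\No_2(u)+O(\|u\|^3)$, where $\No_2$ is quadratic.

Let $\Omega$ be an open shell and let $0\le\rho\in C_c^\infty(\Omega)$ be nonzero. The form $\int\rho\,\xi\cdot\xi'$ is positive definite on $\K$. So for each $G$ supported in $\bar\Omega$ there is a unique $\Pi G\in\K$ such that $G-\rho\,\Pi G$ is $L^2$-orthogonal to $\K$. In subsection \ref{app} we construct an operator $S$ with the following properties:
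\begin{enumerate}
\item[(a)] $S$ is a matrix of pseudodifferential operators of type $(1,0)$ with compactly supported kernels. It has order $-2$ in the $h$-component and $-1$ in the $\pi$-component.
\item[(b)] If $G$ is supported in $\bar\Omega$ then so is $SG$, and $LSG=G-\rho\,\Pi G$.
\end{enumerate}

\begin{lemma}\label{solve}
Let $v,F$ be smooth on $\bar\Omega$. Assume that $f=\Co(v)-F\in C_c^\infty(\Omega)$, and that $\|v\|_\Omega+\|f\|_\Omega$ is sufficiently small. Then there are $\xi\in\K$ and a smooth pair $w$ on $\R^n$, supported in $\bar\Omega$, with
\[
\Co(v+w)=F+\rho\,\xi,\qquad\|w\|_\Omega\le C\|f\|_\Omega .
\]
Both depend continuously on $(v,f)$ in these norms.
\end{lemma}

{\it Proof:} Extend $v$ to a smooth compactly supported pair on $\R^n$, using a linear extension operator that is bounded on all Sobolev spaces. Put
\[
G(w)=f+\No(v+w)-\No(v).
\]
By (a), and since $\No'(0)=0$, the map $w\mapsto-SG(w)$ is a contraction of a small ball in $H^s(\R^n)\times H^{s-1}(\R^n)$. Its fixed point $w$ satisfies the stated bound and depends continuously on $(v,f)$. The iterates starting from $0$ are supported in $\bar\Omega$, and hence so is $w$. By (b),
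\[
\Co(v+w)=F+G(w)+Lw=F+\rho\,\Pi G(w).
\]
For smoothness we use the standard parameter trick. The translate $w(\cdot+y)$ is the unique small fixed point of the contraction built from the translates of $v$, $f$ and $S$. These depend smoothly on $y$. For $S$ this holds in operator norm, since translation replaces its symbol $\sigma(x,\zeta)$ by $\sigma(x+y,\zeta)$. By the implicit function theorem, $y\mapsto w(\cdot+y)$ is a smooth map into $H^s\times H^{s-1}$. Hence $w$ is smooth. $\Box$

\medskip
{\it Proof of Lemma \ref{shell}:} Take $\Omega=\{\frac18<|x|<8\}$, with $\rho$ supported in $\{4<|x|<8\}$. Let $\rho_1\ge0$ be a nonzero bump function supported in $\{\frac18<|x|<\frac14\}$. Define $\xi_1\in\K$ by requiring $\int\rho_1\,\xi_1\cdot\xi=q(\xi)$ for all $\xi\in\K$.

Lemma \ref{solve}, applied to the zero pair and $F=\rho_1\xi_1$, gives a $w$ with $\|w\|_\Omega\le C|q|$ and $\Co(w)=0$ on $A'$. Furthermore,
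\[
Q_1(w)(\xi)=\int_{|x|<1}\xi\cdot\big(\Co(w)-\No(w)\big)=q(\xi)+O(|q|^2).
\]
So we may take $v=w|_{A'}$. $\Box$

\subsection{A study of the quadratic term $\No_2$.}

For $w\in C_c^\infty(A)$ with $Lw=0$, define $\mathcal Q(w)\in\K^*$ by
\[
\mathcal Q(w)(\xi)=-\int\xi\cdot\No_2(w).
\]

\begin{lemma}\label{waves}
Let $z$ be future timelike. There are a closed ball $\mathcal B\subset\K^*$ about $0$, and a continuous map $y\mapsto w(y)$ from $\mathcal B$ into a finite-dimensional subspace of $C_c^\infty(A)$, such that
\[
Lw(y)=0,\qquad\mathcal Q(w(y))=(z,0)+y .
\]
\end{lemma}

{\it Proof:} For $x\in\R^n$ and $\zeta\in\R^{1+n}$, let $e_{x,\zeta}\in\K^*$ be the functional $\xi\mapsto\zeta\cdot\xi(x)$. Note that $e_{0,z}=(z,0)$.

\medskip
{\it Step 1: If $x_0\in A$ and $\zeta$ is future timelike, then $e_{x_0,\zeta}$ is a limit of functionals $\mathcal Q(w)$, with $w$ supported arbitrarily near $x_0$.}

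For a function $f$ and $m=2,3$, the symmetric tensor
\[
\sigma_m[f]=\partial_1^2f\ e_m\otimes e_m-\partial_1\partial_mf\,(e_1\otimes e_m+e_m\otimes e_1)+\partial_m^2f\ e_1\otimes e_1
\]
is divergence-free. Let $\sigma[f]=\sigma_2[f]-\sigma_3[f]$. For a symmetric tensor $\sigma$ put $\sigma^\sharp=\sigma-\frac{\mathrm{tr}\,\sigma}{n-1}\delta$. Then $h=\sigma^\sharp$ satisfies
\begin{equation}\label{sharp}
\partial_i\partial_jh_{ij}-\Delta h_{ii}=\partial_i\partial_j\sigma_{ij}.
\end{equation}
Given $\psi\in C_c^\infty(A)$, $b\in\R$ and a large frequency $\omega$, define $w_\omega=(h,\pi)$ by
\[
h=\sigma[-\omega^{-3}\psi\cos\omega x_1]^\sharp,\qquad\pi=\sigma[-b\,\omega^{-2}\psi\sin\omega x_1].
\]
Then $Lw_\omega=0$. With $T=e_2\otimes e_2-e_3\otimes e_3$,
\[
h=\omega^{-1}\psi T\cos\omega x_1+O(\omega^{-2}),\qquad\pi=b\,\psi T\sin\omega x_1+O(\omega^{-1}),
\]
where each derivative of a remainder costs one factor $\omega$. The terms of $\No_2$ have the forms $h\,\partial^2h$, $\partial h\,\partial h$, $\pi\pi$, $h\,\partial\pi$ and $\pi\,\partial h$. Therefore
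\[
\No_2(w_\omega)=\psi^2\,\nu(\omega x_1)+O(\omega^{-1}),\qquad\nu(x_1):=\No_2(T\cos x_1,\ bT\sin x_1).
\]

To compute $\nu$, consider $g=dx_1^2+\sum_{i\ge2}e^{2\phi_i(x_1)}dx_i^2$ and a diagonal $\pi(x_1)$ with $\pi_{11}=0$. For these,
\[
R_g=-2\sum\phi_i''-\sum(\phi_i')^2-\Big(\sum\phi_i'\Big)^2,\qquad\mathrm{div}_g\pi=-\Big(\sum\phi_i'\,\pi^i_i\Big)dx_1 .
\]
If $h=f_1T$ and $\pi=f_2T$, then $\phi_{2,3}=\frac12\log(1\pm f_1)$ and the other $\phi_i$ vanish. Hence
\[
\No_2(f_1T,f_2T)=\big((f_1^2)''-\tfrac12(f_1')^2-2f_2^2,\ \ -2f_1'f_2\,e_1\big).
\]
So the mean of $-\nu$ over a period is $\zeta_b=(\frac14+b^2,-b\,e_1)$, and
\[
\mathcal Q(w_\omega)(\xi)\longrightarrow\int\psi^2\,\zeta_b\cdot\xi\qquad\text{as }\omega\to\infty .
\]
After a rotation of the axes, any future timelike $\zeta$ is a positive multiple of some $\zeta_b$ with $|b|<\frac12$. (In the time-symmetric case only $b=0$ occurs.) Letting $\psi^2$ approximate a multiple of the Dirac mass at $x_0$ completes Step 1.

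\medskip
{\it Step 2: Superposition.} The functionals $e_{x,\zeta}$, with $x\in A$ and $\zeta$ future timelike, span $\K^*$, since no nonzero $\xi\in\K$ vanishes on $A$. Choose finitely many $e_{x_\alpha,\zeta_\alpha}$ that span, and one more point $x_*\in A$. After a small perturbation, the points $\pm x_\alpha,\pm x_*$ are distinct.

For small $c>0$ the vector $z'=z-2c\sum\zeta_\alpha$ is future timelike. Since each $\xi$ is affine,
\[
e_{0,z}=c\sum_\alpha(e_{x_\alpha,\zeta_\alpha}+e_{-x_\alpha,\zeta_\alpha})+\tfrac12(e_{x_*,z'}+e_{-x_*,z'}).
\]
Thus $(z,0)$ is a combination, with strictly positive coefficients, of a spanning family. This property persists under small perturbations of the family.

By Step 1 there are therefore solutions $w_\beta\in C_c^\infty(A)$ of $Lw_\beta=0$, with disjoint supports, such that the $\mathcal Q(w_\beta)$ span $\K^*$ and $(z,0)$ is a strictly positive combination of them. On a small ball $\mathcal B$ we can then choose positive affine functions $c_\beta(y)$ with $\sum c_\beta(y)\mathcal Q(w_\beta)=(z,0)+y$. Set $w(y)=\sum\sqrt{c_\beta(y)}\,w_\beta$. $\Box$

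\subsection{Proof of Lemma \ref{glue}.}

All constants in this proof may depend on $z$, and we take $\eta,\epsilon_0\le1$. Use $\Omega=A$ and any $\rho$ as above. For $y\in\mathcal B$ put
\[
v=\chi u^-+(1-\chi)u^++\epsilon\,w(y),\qquad F=\chi\,\Co(u^-)+(1-\chi)\,\Co(u^+).
\]
Then $f=\Co(v)-F\in C_c^\infty(A)$ and $\|v\|_A\le C\epsilon$. Since $Lw(y)=0$, we also have $\|f\|_A\le C(\eta+\epsilon)\epsilon$.

For small $\epsilon_0$, Lemma \ref{solve} gives $\hat u(y)$ and $\xi(y)\in\K$, continuous in $y$, such that
\[
\Co(\hat u(y))=F+\rho\,\xi(y),\qquad\|\hat u(y)-\epsilon\,w(y)\|_A\le C(\eta+\epsilon)\epsilon .
\]
The pair $\hat u(y)$ has the required boundary behavior and norm. It remains to find a $y$ with $\xi(y)=0$.

Define $H(y)\in\K^*$ by $H(y)(\xi')=\epsilon^{-2}\int\rho\,\xi(y)\cdot\xi'$. Then
\begin{align*}
\epsilon^2H(y)(\xi')&=\int_A\xi'\cdot\big(L\hat u(y)+\No(\hat u(y))-F\big)\\
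&=\big(Q_2(u^+)-Q_1(u^-)-\epsilon^2\mathcal Q(w(y))\big)(\xi')+O\big((\eta+\epsilon)\epsilon^2|\xi'|\big).
\end{align*}
By our hypothesis and Lemma \ref{waves}, this reads $H(y)=-y+O(\eta+\epsilon)$. So for $\eta$ and $\epsilon_0$ small, $y\mapsto y+H(y)$ maps $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point. At that point $H(y)=0$, and hence $\xi(y)=0$. $\Box$

\subsection{Mini-Appendix: The construction of the operator $S$.}\label{app}

We use the following result on Bogovskii's operator, from Costabel--McIntosh \cite[Section 3]{CM}. Let $\theta$ be smooth, supported in a ball $b$, with $\int\theta=1$. There is a pseudodifferential operator $T$ of order $-1$ and type $(1,0)$ such that, for compactly supported $f$,
\[
\mathrm{div}\,Tf=f-\theta\int f .
\]
Moreover, $Tf$ is supported in the union of the segments joining $\mathrm{supp}f$ to $\bar b$.

Cover $\bar\Omega$ by finitely many open sets $O_l$ such that each $O_l\cap\Omega$ is star-shaped with respect to a closed ball contained in it. Let $\theta_l,T_l$ be associated with these balls. Choose $\eta_l\in C_c^\infty(O_l)$ with sum $1$ near $\bar\Omega$. Since $\Omega$ is connected, there are vector fields $Y_l\in C_c^\infty(\Omega)$ with $\mathrm{div}\,Y_l=\theta_l-\theta_1$. Set
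\[
Bf=\sum_l\Big(T_l(\eta_lf)+Y_l\int\eta_lf\Big).
\]
This operator has order $-1$ and a compactly supported kernel. If $f$ is supported in $\bar\Omega$ then so is $Bf$. If in addition $\int f=0$, then $\mathrm{div}\,Bf=f$.

Now let $G$ be supported in $\bar\Omega$, and write $G-\rho\,\Pi G=(f_0,f_1,\dots,f_n)$. This is orthogonal to $\K$. We define $SG=(h,\pi)$ as follows.

\medskip
{\it The component $h$.} Let $Y=Bf_0$. Then $\int Y_i=-\int x_if_0=0$. So the symmetric part $\sigma_{ij}$ of $(BY_i)_j$ satisfies $\partial_i\partial_j\sigma_{ij}=f_0$. Put $h=\sigma^\sharp$. By (\ref{sharp}), the first component of $LSG$ is $f_0$.

\medskip
{\it The component $\pi$.} Let $X_{ij}=(Bf_i)_j$, so that $\partial_jX_{ij}=f_i$. The matrix $\int X_{ij}=-\int x_jf_i$ is symmetric, by orthogonality to the rotations. Hence the skew part $Z_{ij}$ of $X_{ij}$ has integral zero. Put $Z_{ijk}=(BZ_{ij})_k$, which is skew in $i,j$, and use Belinfante's symmetrization:
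\[
2\pi_{ij}=\tfrac12(X_{ij}+X_{ji})+\partial_k(Z_{ikj}+Z_{jki}).
\]
We have $\partial_j\partial_kZ_{ikj}=\partial_kZ_{ik}$ and $\partial_j\partial_kZ_{jki}=0$. Therefore $2\partial_j\pi_{ij}=f_i$.

\medskip
This proves (b). To define $S$ on arbitrary $G$, first multiply by a cutoff equal to $1$ near $\bar\Omega$ and then apply the same formulas. Property (a) follows by composition. $\Box$

\end{document}
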